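\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\parskip\smallskipamount

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title[Berge's conjecture for separated long paths]{Interlaced paths and Berge's path partition conjecture\\ for separated long paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A partition of a digraph into directed paths is $k$-optimal if it minimizes the sum of $\min(|P|,k)$ over its members $P$. Berge conjectured in 1982 that every such partition admits $k$ disjoint stable sets of which each $P$ meets $\min(|P|,k)$. Call a path long if it has more than $k$ vertices. We prove the conjecture whenever the long paths, once contracted, lie in distinct strong components. This covers every optimal partition with a single long path, and so gives the conjecture for every digraph on $n$ vertices and every $k\ge\lfloor n/2\rfloor$. For an arbitrary optimal partition, we obtain the conjectured conclusion on all short paths, together with $\lfloor k/s\rfloor$ colours on each long path whose component holds $s$ long paths. We also prove the dual conjecture of Aharoni, Hartman and Hoffman for optimal pairs of paths that include a longest path. The colouring is built by moving marks backwards along the long paths, and each move is justified by a rerouting in which two paths repeatedly exchange their tails. We do not settle either conjecture in full.
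\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $D=(V,E)$ be a finite loopless digraph on $n$ vertices. Pairs of opposite arcs are allowed, and we write $u\to v$ when $(u,v)\in E$. Paths are directed and have no repeated vertices. The number of vertices of a path $P$ is $|P|$, and disjoint means vertex-disjoint. A set of vertices is \emph{stable} if no arc joins two of its elements, and a \emph{partial $k$-colouring} is a list of $k$ disjoint, possibly empty, stable sets, called its classes. We let $\lambda_j$ be the largest number of vertices covered by at most $j$ disjoint paths.

A \emph{path partition} is a family $\cP$ of disjoint paths that covers $V$. For an integer $k\ge1$, it is \emph{$k$-optimal} if it minimizes
\[
|\cP|_k=\sum_{P\in\cP}\min(|P|,k).
\]
A path is \emph{long} if it has more than $k$ vertices, and \emph{short} otherwise. A partial $k$-colouring is \emph{orthogonal} to $\cP$ if each $P\in\cP$ meets $\min(|P|,k)$ of its classes.

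When $D$ is a partial order, paths are chains and stable sets are antichains. In this case the theorem of Greene and Kleitman \cite{GK}, which is Dilworth's theorem \cite{Dil} when $k=1$, says that every $k$-optimal partition has an orthogonal partial $k$-colouring. Greene \cite{Gre} proved the companion result on the largest union of $k$ chains. For $k=1$, both theorems have classical extensions to all digraphs, due respectively to Gallai and Milgram \cite{GM} and to Gallai \cite{Gal} and Roy \cite{Roy}. Berge \cite{Ber} proposed a common generalization, now known as his \emph{strong path partition conjecture}:
\begin{quote}
\emph{In every digraph, every $k$-optimal path partition has an orthogonal partial $k$-colouring.}
\end{quote}

The conjecture has been proved at the two ends of the range of $k$: for $k=1$ \cite{Lin78}, for $k=2$ \cite{BH08}, and for $k\ge\lambda_1-3$ \cite{Her}. It is known for partitions with no long path and for digraphs with a Hamiltonian path \cite{Ber}, and for partitions all of whose paths have at least $k$ vertices \cite{AH}. It also holds in several classes of digraphs, among them acyclic digraphs \cite{AHH,Cam}, bipartite digraphs \cite{Ber}, digraphs whose cycles are disjoint \cite{Sri}, and locally in-semicomplete digraphs \cite{SLSL}.

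Our main result restricts only the position of the long paths relative to one another. Given a family $\cL$ of disjoint paths, add to $D$ the reverse of every arc of every member of $\cL$. We call the strong components of the resulting digraph the \emph{clusters} of $\cL$. They correspond to the strong components that arise when each member of $\cL$ is contracted to a point. In particular, each member of $\cL$ lies within one cluster.

\begin{maintheorem}\label{t.berge}
Let $D$ be a digraph and let $k\ge1$. Let $\cP$ be a $k$-optimal path partition of $D$, and form the clusters of its family of long paths.
\begin{enumerate}
\item \emph{Separated long paths:} If no cluster contains two long paths, then $\cP$ has an orthogonal partial $k$-colouring. This is so in particular if $\cP$ has at most one long path.
\item \emph{Large $k$:} If $k\ge\lfloor\lambda_2/2\rfloor$, and in particular if $k\ge\lfloor n/2\rfloor$, then $\cP$ has an orthogonal partial $k$-colouring.
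\item \emph{Arbitrary partitions:} There is always a partial $k$-colouring such that each short $P\in\cP$ meets $|P|$ classes and each long $P\in\cP$ meets at least $\lfloor k/s(P)\rfloor$ classes. Here $s(P)$ is the number of long paths in the cluster of $P$.
\end{enumerate}
\end{maintheorem}

With one long path, $D$ may be strongly connected, the long path may have any length, and there may be any number of short paths of any lengths. This case contains Berge's two cases of no long path and of a Hamiltonian path, and as far as we know it was open. The second part treats a range of $k$ whose length may be proportional to $\lambda_1$, where the range $k\ge\lambda_1-3$ gives three values below $\lambda_1$.

A weaker pair of conjectures was posed by Linial \cite{Lin81}. One asserts that some partial $k$-colouring covers at least $\min_{\cP}|\cP|_k$ vertices. The other asserts that some partition of $V$ into stable sets $C$ has $\sum_C\min(|C|,k)\le\lambda_k$. A proof of these has recently appeared in the preprint \cite{Pre}. They compare optimal values. Berge's conjecture asks for more, since it prescribes the partition and requires that the colours be distributed correctly over each of its paths. We do not use \cite{Pre}.

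Three of our ingredients have earlier sources. Colouring by longest paths in a maximal acyclic subdigraph is the standard proof of the Gallai--Roy theorem. Stepping backwards along a path to avoid an incoming arc goes back to Gallai and Milgram. Certifying an integer label by an alternating rerouting is the network flow method, which Frank \cite{Fra} applied to partial orders and Berger and Hartman \cite{BH12} developed for Berge's conjecture. In a general digraph the difficulty is that a rerouting may close up into a directed cycle. What we add is a way of computing the labels in stages, in which low labels are never revised. It ensures that every rerouting we need consists of paths.

\subsection{Assumptions and the general result}\label{s.assumptions}

Only a local form of optimality is needed for Theorem~\ref{t.berge}. Fix $k\ge1$, and define the \emph{gain} of a family $\cF$ of disjoint paths to be
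\[
g(\cF)=\sum_{F\in\cF}\big(|F|-k\big).
\]
We consider a family $\cL$ of disjoint paths, possibly empty, with two properties.
\begin{enumerate}
\item\label{a.length} \textbf{Length:} Every member of $\cL$ has at least $k$ vertices.
\item\label{a.gain} \textbf{Maximal gain:} Every family $\cF$ of at most $|\cL|+1$ disjoint paths has $g(\cF)\le g(\cL)$.
\end{enumerate}
Let $U$ denote the set of vertices not covered by $\cL$.

\begin{maintheorem}\label{t.general}
Suppose that $\cL$ satisfies Assumptions~\ref{a.length} and~\ref{a.gain}. Let $H$ be an acyclic set of arcs of $D[U]$. Let $(k_P)_{P\in\cL}$ be non-negative integers whose sum over the paths in any one cluster of $\cL$ is at most $k$. Then there is a partial $k$-colouring $C_1,\dots,C_k$ such that
\begin{enumerate}[label=\emph{(\alph*)}]
\item every vertex of $U$ lies in some class;
\item if $(u,v)\in H$, $u\in C_t$ and $v\in C_{t'}$, then $t<t'$; and
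\item each $P\in\cL$ has exactly $k_P$ coloured vertices, and these lie in distinct classes.
\end{enumerate}
\end{maintheorem}

\begin{remark}
Berge's conjecture would follow if we could take $k_P=k$ for every $P$. Our proof does not achieve this when two members of $\cL$ share a cluster. It gives such paths disjoint intervals of colours, and this disjointness is essential to the ordering property \eqref{e.order} below.
\end{remark}

\subsubsection{The dual setting: a longest path and an optimal pair}

Aharoni, Hartman and Hoffman \cite{AHH} conjectured that, whenever $j$ disjoint paths cover $\lambda_j$ vertices, $V$ can be partitioned into stable sets $C$ each of which meets $\min(|C|,j)$ of the paths. The case $j=1$ is the Gallai--Roy theorem. The conjecture is known for acyclic digraphs \cite{AHH}, for bipartite digraphs and for families that include a one-vertex path \cite{HSH}, and for locally in-semicomplete digraphs \cite{SLSL}. To our knowledge it is open for $j=2$. Theorem~\ref{t.general} yields a strengthening of the Gallai--Roy theorem and a part of this case.

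\begin{maintheorem}\label{t.dual}
Let $P$ be any longest path of a digraph $D$.
\begin{enumerate}
\item The set $V$ can be partitioned into $\lambda_1$ stable sets, each containing one vertex of $P$, of which at most $\lambda_2-\lambda_1$ have more than one element.
\item If $Q$ is a path disjoint from $P$ and $|P|+|Q|=\lambda_2$, then the partition can be chosen so that every set with more than one element also meets $Q$. Thus the Aharoni--Hartman--Hoffman conjecture holds for $\{P,Q\}$.
\end{enumerate}
\end{maintheorem}

The number $\lambda_2-\lambda_1$ cannot be reduced in any partial order. There a path meets a stable set at most once, so a partition into $\lambda_1$ stable sets, $m$ of them not singletons, forces $\lambda_2\le\lambda_1+m$.

\section{Marks and heights}\label{s.marks}

Here we define the objects from which the colouring is read off. From now until the end of the proof of Theorem~\ref{t.general}, we fix $\cL$, $H$ and $(k_P)$ as in that theorem. For a path $P$, we write $P(a)$ for its $a$\textsuperscript{th} vertex, $P[a,b]$ for the subpath from $P(a)$ to $P(b)$, and $P[a,\cdot]$ for $P[a,|P|]$. Juxtaposition denotes concatenation.

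\subsection{The acyclic skeleton}

Extend $H$ to a maximal acyclic set $A$ of arcs of $D[U]$. An \emph{$A$-path} is a path in $U$, possibly a single vertex, all of whose arcs lie in $A$. A function $f:U\to\Z$ is \emph{increasing} if $f(u)<f(v)$ for all $(u,v)\in A$.

\begin{lemma}\label{l.proper}
An increasing function takes different values at the two ends of every arc of $D[U]$.
\end{lemma}

\begin{proof}
For arcs of $A$ this is the definition. If $(u,v)$ is any other arc of $D[U]$, then the maximality of $A$ gives an $A$-path from $v$ to $u$, and so $f(v)<f(u)$.
\end{proof}

The \emph{closure} of $f:U\to\Z$ is
\[
\overline f(v)=\max\big\{f(u)+|R|-1:\ R\text{ is an $A$-path from some $u$ to }v\big\}.
\]
It is increasing, and $\overline f\ge f$.

\subsection{Schemes}

List the clusters so that no arc of $D$ leads from a later cluster to an earlier one. We will often use the following consequence.
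\begin{equation}\label{e.walk}
\text{A walk in $D$ whose last cluster is not later than its first stays within one cluster.}
\end{equation}
Order the members of $\cL$ by cluster, and arbitrarily within a cluster. Give each $P\in\cL$ an interval $I_P\subseteq\{1,\dots,k\}$ of $k_P$ integers, so that the intervals within a cluster are disjoint and occur in the same order as the paths. The hypothesis on $(k_P)$ makes this possible.

\begin{defn}\label{d.scheme}
A \emph{scheme} specifies, for each $P\in\cL$, a partition of $I_P$ into non-empty intervals called \emph{blocks}, and for each block an integer \emph{offset} between $0$ and $|P|-k$. The offsets must be non-decreasing along $I_P$. A block is \emph{anchored} if its offset is $|P|-k$.
\end{defn}

Adjacent blocks may have equal offsets. We number the blocks $1,\dots,r$, first by the order of their paths and then from left to right. Block $i$ has path $P_i$, interval $B_i$, top $\ell_i=\max B_i$ and offset $\sigma_i$. Thus the blocks on one path have consecutive numbers, and the choice of the intervals $I_P$ gives
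\begin{equation}\label{e.order}
\ell_i<\min B_j\quad\text{whenever $i<j$ and $P_i$, $P_j$ lie in the same cluster.}
\end{equation}
The \emph{marks} of block $i$ are the vertices
\[
x_{i,t}=P_i(t+\sigma_i),\qquad t\in B_i,
\]
and $t$ is the \emph{level} of $x_{i,t}$. Because the offsets are non-decreasing, each $P\in\cL$ carries $k_P$ distinct marks, one at each level in $I_P$. Two distinct marks at the same level lie in different clusters.

\subsection{Heights and stages}

A scheme determines increasing functions $h_0\le h_1\le\dots\le h_r$ on $U$. We take $h_0$ to be the closure of the constant function $1$. Suppose that $h_{i-1}$ has been defined. Say that $u\in U$ is \emph{exposed} to block $i$ if
\[
u\text{ lies outside the cluster of }P_i\qquad\text{or}\qquad h_{i-1}(u)\ge\min B_i.
\]
Put $f_i(u)=h_{i-1}(u)$ if $u$ is not exposed to block $i$, and otherwise put
\[
f_i(u)=\max\Big(\{h_{i-1}(u)\}\cup\{t+1:\ t\in B_i,\ x_{i,t}\to u\}\Big).
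\]
Then set $h_i=\overline{f_i}$.

Let $W_i$ consist of $U$ and the marks of the first $i$ blocks, and extend $h_i$ to $W_i$ by assigning to each mark its level. Both $W_i$ and $h_i$ depend only on the first $i$ blocks. We write $W=W_r$ and $h=h_r$, and call $h(v)$ the \emph{height} of $v$. The \emph{stage} of $v\in W$ is the least $i$ such that $v\in W_i$ and $h_i(v)=h(v)$. In particular, the marks of block $i$ have stage $i$.

\begin{defn}\label{d.supported}
A \emph{supporter} of an unanchored block $i$ is a vertex $y\in W_{i-1}$ such that
\[
h_{i-1}(y)=\ell_i\qquad\text{and}\qquad y\to P_i(\ell_i+\sigma_i+1).
\]
A scheme is \emph{supported} if each of its unanchored blocks has a supporter.
\end{defn}

The vertex $P_i(\ell_i+\sigma_i+1)$ exists because $\ell_i\le k$ and $\sigma_i<|P_i|-k$. By Assumption~\ref{a.length}, we may make each non-empty $I_P$ a single anchored block, so at least one supported scheme exists.

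\section{Technical ingredients and the ideas of the proof}\label{s.tools}

The colour of a vertex of $W$ will be its height in a suitable supported scheme. We must show that no height exceeds $k$ and that no arc joins two vertices of equal height. We first state three tools, and then explain how they accomplish this.

\subsection{The three tools}

\subsubsection{First tool: a rise in height is carried by a path}

\begin{lemma}\label{l.climb}
Consider any scheme and any $v\in U$.
\begin{enumerate}
\item If $v$ has stage $0$, then it is the last vertex of an $A$-path with $h(v)$ vertices, all of stage $0$.
\item Suppose that $h_i(v)>h_{i-1}(v)$. Then there are $t\in B_i$ and an $A$-path $R$ from an out-neighbour of $x_{i,t}$ to $v$ such that $|R|=h_i(v)-t$. Moreover,
\begin{enumerate}
\item if $v$ lies in the cluster of $P_i$, then $h_{i-1}(v)\ge\min B_i$; and
\item if $v$ has stage $i$, then so does every vertex of $R$.
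\end{enumerate}
\end{enumerate}
\end{lemma}

\subsubsection{Second tool: every height is witnessed by disjoint paths}

This is the central construction. Its first conclusion lets us apply Assumption~\ref{a.gain}. The other three record which parts of the digraph remain available.

\begin{proposition}\label{p.witness}
Consider a supported scheme, and let $v\in W$ have stage $i$. There is a family $\cF$ of at most $|\cL|+1$ disjoint paths, with a member $X$ that ends at $v$, such that
\begin{enumerate}[label=\emph{(W\arabic*)}]
\item $g(\cF)=g(\cL)+h(v)-k$;
\item every vertex of $U$ covered by $\cF$ has stage at most $i$;
\item every $P\in\cL$ that carries none of the first $i$ blocks belongs to $\cF\setminus\{X\}$; and
\item if $i\ge1$ and block $i$ is unanchored, then some member of $\cF\setminus\{X\}$ has $P_i[\ell_i+\sigma_i+1,\cdot]$ as a terminal subpath.
\end{enumerate}
\end{proposition}

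\subsubsection{Third tool: a mark can retreat from an incoming arc}

For $P\in\cL$ and $t\in I_P$, record the offset of the block on $P$ that contains $t$. Listing these numbers by path and then by level gives the \emph{offset vector} of the scheme. Its length $\sum_Pk_P$ is the same for all schemes.

\begin{proposition}\label{p.retreat}
Suppose that a supported scheme has a mark $x$ and a vertex $y\in W$ with $y\to x$ and $h(y)=h(x)$. Then there is a supported scheme whose offset vector is lexicographically smaller.
\end{proposition}

\subsection{Outline of the proof of Theorem~\ref{t.general}}

We choose a supported scheme with the least offset vector. A vertex of height greater than $k$ would give, by (W1), a family of greater gain than $\cL$. Arcs within $U$ are handled by Lemma~\ref{l.proper}, arcs from a mark to $U$ by the definition of the heights, and arcs into a mark by Proposition~\ref{p.retreat}.

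The purpose of the stages is easiest to see when $\cL=\{P\}$. The height of a vertex comes from an $A$-path leaving a mark of some block. If that block is unanchored, it has a supporter, whose height was fixed at an earlier stage. Tracing back in this way gives a sequence of $A$-paths that are disjoint, because their stages differ. The blocks that they visit occur in order along $P$. At each of these blocks, one $A$-path leaves $P$ from a mark and another enters $P$ just beyond the last mark. The pieces therefore fit together into two paths that take turns running along $P$, and no cycle forms. The exposure rule produces this order: a block cannot raise a vertex low enough to serve an earlier block.

\subsection{Organization}

Section~\ref{s.witness} proves the first two tools, and Section~\ref{s.retreat} proves the third. Theorem~\ref{t.general} is proved in Section~\ref{s.colouring}, and Theorems~\ref{t.berge} and~\ref{t.dual} are derived from it in Section~\ref{s.consequences}.

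\section{Not too high: Witnessing heights by disjoint paths}\label{s.witness}

\subsection{Tracing a rise in height}

\begin{proof}[Proof of Lemma~\ref{l.climb}]
(1) By the definition of $h_0$, some $A$-path with $h_0(v)=h(v)$ vertices ends at $v$. Its $q$\textsuperscript{th} vertex $w$ satisfies $q\le h_0(w)\le h(w)\le q$, where the last inequality holds because $h$ is increasing. So $w$ has stage $0$.

(2) Choose an $A$-path $R$ from some $u$ to $v$ with $h_i(v)=f_i(u)+|R|-1$. If $f_i(u)$ were equal to $h_{i-1}(u)$, then we would have $h_i(v)\le h_{i-1}(v)$, since $h_{i-1}$ is increasing. Hence $u$ is exposed to block $i$, and $f_i(u)=t+1$ for some $t\in B_i$ with $x_{i,t}\to u$. This gives $|R|=h_i(v)-t$.

If $v$ lies in the cluster of $P_i$, then so does $u$, by \eqref{e.walk}. As $u$ is exposed, we get $h_{i-1}(v)\ge h_{i-1}(u)\ge\min B_i$, which is (a).

For (b), suppose that $h(v)=h_i(v)$, and let $w$ be the $q$\textsuperscript{th} vertex of $R$. Then
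\[
t+q\le h_i(w)\le h(w)\le h(v)-(|R|-q)=t+q,
\]
whereas $h_{i-1}(w)\le h_{i-1}(v)-(|R|-q)<t+q$. So $w$ has stage $i$.
\end{proof}

\subsection{Supporters keep their heights}

\begin{lemma}\label{l.detour}
Let $P\in\cL$ and $a<b$. An $A$-path $R$ from an out-neighbour of $P(a)$ to an in-neighbour of $P(b)$ has at most $b-a-1$ vertices.
\end{lemma}

\begin{proof}
Otherwise, replacing $P$ by $P[1,a]\,R\,P[b,\cdot]$ increases the gain, contrary to Assumption~\ref{a.gain}.
\end{proof}

\begin{lemma}\label{l.final}
A supporter $y$ of block $i$ has height $\ell_i$ and stage less than $i$.
\end{lemma}

\begin{proof}
It suffices to show that $h(y)=h_{i-1}(y)$. This is clear for a mark, so let $y\in U$. Suppose that the height of $y$ rises later, and let $j\ge i$ be least with $h_j(y)>h_{j-1}(y)=\ell_i$. Take $t\in B_j$ and $R$ from Lemma~\ref{l.climb}(2). There is a walk from $P_j$ through $y$ to $P_i$, and the cluster of $P_i$ is not later than that of $P_j$. By \eqref{e.walk}, the paths $P_i$ and $P_j$ and the vertex $y$ lie in one cluster. Lemma~\ref{l.climb}(2)(a) now gives $\ell_i\ge\min B_j$, so $j=i$ by \eqref{e.order}.

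Thus $R$ runs from an out-neighbour of $P_i(t+\sigma_i)$ to an in-neighbour of $P_i(\ell_i+\sigma_i+1)$, and it has $h_i(y)-t>\ell_i-t$ vertices. This contradicts Lemma~\ref{l.detour}.
\end{proof}

\subsection{Exchanging tails}

\begin{proof}[Proof of Proposition~\ref{p.witness}]
We use induction on the stage $i$. If $i=0$, let $X$ be the path from Lemma~\ref{l.climb}(1), and let $\cF=\cL\cup\{X\}$. Then (W1)--(W3) hold and (W4) is vacuous.

Let $i\ge1$, and write $P=P_i$. If $v\in U$, take $t$ and $R$ from Lemma~\ref{l.climb}(2). If $v$ is the mark $x_{i,t}$, let $R$ be empty. In both cases $x_{i,t}R$ is a path ending at $v$, all vertices of $R$ lie in $U$ and have stage $i$, and
\begin{equation}\label{e.R}
|R|=h(v)-t.
\end{equation}

\emph{Case 1: block $i$ is anchored.} Obtain $\cF$ from $\cL$ by replacing $P$ with $X=P[1,t+\sigma_i]\,R$. Since $\sigma_i=|P|-k$, equation \eqref{e.R} gives $|X|=|P|+h(v)-k$, and (W1) follows. Properties (W2) and (W3) are immediate, and (W4) is vacuous.

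\emph{Case 2: block $i$ is unanchored.} Let $y$ be a supporter of block $i$. By Lemma~\ref{l.final}, it has height $\ell_i$ and stage $j<i$. Let $\cF'$ and $X'$ be the family and path given by the inductive hypothesis for $y$.

We claim that some $Y'\in\cF'\setminus\{X'\}$ has $P[t+\sigma_i,\cdot]$ as a terminal subpath. If $P$ carries none of the first $j$ blocks, then (W3) allows us to take $Y'=P$. Otherwise block $j$ lies on $P$, since the blocks on $P$ are numbered consecutively. Then $\sigma_j\le\sigma_i$, so block $j$ is unanchored. Also $\ell_j<t$, so $\ell_j+\sigma_j+1\le t+\sigma_i$. The claim now follows from (W4).

Let $Y''$ be the initial subpath of $Y'$ that ends at $x_{i,t}=P(t+\sigma_i)$. Obtain $\cF$ from $\cF'$ by replacing $X'$ and $Y'$ with
\[
X=Y''R\qquad\text{and}\qquad Y=X'\,P[\ell_i+\sigma_i+1,\cdot].
\]
The second concatenation uses the arc from the supporter $y$. The pieces $Y''$ and $P[\ell_i+\sigma_i+1,\cdot]$ are disjoint subpaths of $Y'$, and $R$ is disjoint from every member of $\cF'$ by (W2). Hence $\cF$ is a family of $|\cF'|$ disjoint paths, and $X$ ends at $v$.

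We have added the vertices of $R$ and removed the $\ell_i-t$ vertices of $P$ that lie strictly between $P(t+\sigma_i)$ and $P(\ell_i+\sigma_i+1)$. By \eqref{e.R} and the inductive hypothesis,
\[
g(\cF)=\big(g(\cL)+\ell_i-k\big)+\big(h(v)-t\big)-(\ell_i-t)=g(\cL)+h(v)-k.
\]
This is (W1). Property (W2) is clear, and $Y$ provides (W4). Finally, a member of $\cL$ that carries none of the first $i$ blocks belongs to $\cF'\setminus\{X'\}$. It differs from $Y'$, which meets $P$. It therefore belongs to $\cF\setminus\{X\}$, and this is (W3).
\end{proof}

\section{Not too late: Moving the marks backwards}\label{s.retreat}

\begin{proof}[Proof of Proposition~\ref{p.retreat}]
Write $x=x_{i,\ell}$, $P=P_i$ and $\sigma=\sigma_i$, so that $h(y)=\ell$ and $y\to P(\ell+\sigma)$. Let $j\le i$ be the first block on $P$ with offset $\sigma$. The blocks $j,\dots,i$ all lie on $P$ and all have offset $\sigma$. We will move their marks of level at most $\ell$ back by one vertex.

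\emph{Step 1: the stage of $y$ is less than $j$.} If $y$ is a mark, then it lies in a different cluster from $x$, because the two have the same level. Since $y\to x$, that cluster is the earlier one, and the claim follows.

Now let $y\in U$, and suppose that its stage is $b\ge j$. Lemma~\ref{l.climb}(2) gives $t\in B_b$ and an $A$-path $R$ from an out-neighbour of $x_{b,t}$ to $y$, with $|R|=\ell-t\ge1$. There is then a walk from $P_b$ to $P$, and the cluster of $P$ is not later than that of $P_b$. By \eqref{e.walk}, the two paths lie in one cluster. Since $t<\ell\le\ell_i$, property \eqref{e.order} shows that $b\le i$. Hence $x_{b,t}=P(t+\sigma)$. Lemma~\ref{l.detour}, applied between $P(t+\sigma)$ and $P(\ell+\sigma)$, gives $|R|\le\ell-t-1$, which is a contradiction.

\emph{Step 2: the offset $\sigma$ is positive.} Suppose that $\sigma=0$. Then $j$ is the first block on $P$. Take $\cF$ and $X$ from Proposition~\ref{p.witness} for the vertex $y$. By Step 1 and (W3), we have $P\in\cF\setminus\{X\}$. Replace the two paths $X$ and $P$ with the single path $X\,P[\ell,\cdot]$. The number of paths falls by one and the number of covered vertices falls by $\ell-1$. By (W1), the new family has gain
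\[
\big(g(\cL)+\ell-k\big)+k-(\ell-1)=g(\cL)+1,
\]
contrary to Assumption~\ref{a.gain}.

\emph{Step 3: the new scheme.} Keep the first $j-1$ blocks. Let the new block $j$ lie on $P$, with interval $\{\min B_j,\dots,\ell\}$ and offset $\sigma-1$. Make the rest of $I_P$, if there is any, into one anchored block. For each path $P'$ after $P$ with $I_{P'}\ne\emptyset$, make $I_{P'}$ one anchored block.

This is a scheme: we have $\sigma-1\ge0$ by Step 2, and any earlier block on $P$ has offset at most $\sigma-1$ by the choice of $j$. The sets $W_0,\dots,W_{j-1}$ and the functions $h_0,\dots,h_{j-1}$ have not changed, so the first $j-1$ blocks keep their supporters. By Step 1, $y\in W_{j-1}$ and $h_{j-1}(y)=\ell$. Since $y\to P\big(\ell+(\sigma-1)+1\big)$, the vertex $y$ is a supporter of the new block $j$. All later blocks are anchored, so the new scheme is supported.

The old and new offset vectors agree before the entry for $P$ at level $\min B_j$, and that entry has fallen from $\sigma$ to $\sigma-1$.
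\end{proof}

\section{Not adjacent: From heights to stable sets}\label{s.colouring}

\begin{lemma}\label{l.out}
In any scheme, if $u\in U$ and $x_{i,t}\to u$, then $h(u)\ne t$.
\end{lemma}

\begin{proof}
If $u$ is exposed to block $i$, then $h(u)\ge f_i(u)\ge t+1$. Otherwise $u$ lies in the cluster of $P_i$, and $h_{i-1}(u)<\min B_i\le t$. It is then enough to show that $h(u)=h_{i-1}(u)$.

If this fails, let $j\ge i$ be least with $h_j(u)>h_{j-1}(u)$. By Lemma~\ref{l.climb}(2) there is a walk from $P_j$ to $u$, so $P_j$ lies in the cluster of $P_i$ by \eqref{e.walk}. Lemma~\ref{l.climb}(2)(a) and \eqref{e.order} now give
\[
h_{i-1}(u)=h_{j-1}(u)\ge\min B_j\ge\min B_i,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
There are finitely many schemes and at least one is supported. Choose a supported scheme whose offset vector is lexicographically least.

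Every height is at least $1$. For $v\in W$, Proposition~\ref{p.witness} and Assumption~\ref{a.gain} give $g(\cL)+h(v)-k\le g(\cL)$, so $h(v)\le k$. Thus the sets
\[
C_t=\{v\in W:\ h(v)=t\},\qquad 1\le t\le k,
\]
partition $W$. Suppose that an arc has both ends in $C_t$. Its head is not a mark, by Proposition~\ref{p.retreat} and the choice of the scheme. So its head lies in $U$, and then its tail is not a mark, by Lemma~\ref{l.out}. Both ends therefore lie in $U$, which contradicts Lemma~\ref{l.proper}. Hence each $C_t$ is stable.

Conclusion (a) holds because $U\subseteq W$, and (b) holds because $H\subseteq A$ and $h$ is increasing. The coloured vertices of $P\in\cL$ are its marks, one at each level in $I_P$, and this gives (c).
\end{proof}

\section{Optimal partitions and optimal pairs}\label{s.consequences}

\begin{proof}[Proof of Theorem~\ref{t.berge}]
Let $\cL$ be the family of long paths of $\cP$. Assumption~\ref{a.length} holds, and $|\cP|_k=n-g(\cL)$. Any family $\cF$ of disjoint paths can be completed by single vertices to a path partition $\cP'$, for which
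\[
|\cP'|_k\le k|\cF|+n-\sum_{F\in\cF}|F|=n-g(\cF).
\]
Since $\cP$ is $k$-optimal, we get $g(\cF)\le g(\cL)$. So Assumption~\ref{a.gain} holds as well.

Apply Theorem~\ref{t.general}, with $H$ the set of arcs of the short paths and with $k_P=\lfloor k/s(P)\rfloor$. By (a) and (b), the vertices of each short path are all coloured and lie in distinct classes. With (c), this proves part (3). Part (1) is the case in which $s(P)=1$ for every long path $P$.

For part (2), two long paths would give $\lambda_2\ge2k+2$. If $k\ge\lfloor\lambda_2/2\rfloor$, there is therefore at most one long path, and part (1) applies. Finally, $\lambda_2\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.dual}]
Put $k=\lambda_2-\lambda_1$. If $k=0$, then $P$ covers $V$, there is no path $Q$, and the partition into singletons suffices. So let $k\ge1$ and $\cL=\{P\}$. As $\lambda_2\le2\lambda_1$, we have $|P|\ge k$, which is Assumption~\ref{a.length}. Families of zero, one and two disjoint paths have gain at most $0$, $\lambda_1-k$ and $\lambda_2-2k$, respectively. Each of these is at most $g(\cL)=\lambda_1-k$, so Assumption~\ref{a.gain} holds.

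Apply Theorem~\ref{t.general} with $k_P=k$ and $H=\emptyset$. The sets $C_1,\dots,C_k$ cover all vertices outside $P$, and each contains exactly one vertex of $P$. Making each of the other $\lambda_1-k$ vertices of $P$ a singleton proves part (1).

For part (2), take $H$ instead to be the set of arcs of $Q$. The path $Q$ has $k$ vertices, and by (a) and (b) they lie in distinct classes. Hence $Q$ meets each of $C_1,\dots,C_k$. Every set in the partition is then either a single vertex of $P$ or meets both $P$ and $Q$.
\end{proof}

\end{document}
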